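# Fubini–Furlan–Rossetti Sum Rules for Pion Electroproduction at Finite Pion Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two Fubini–Furlan–Rossetti sum rules for virtual photons are formulated for on-shell pions at $\nu=0$, and their corrections are derived in closed form to fourth order in chiral perturbation theory. The Pauli form factor is related to the pole-free combination $A_1-Q^2A_2/2$, not to $A_1$. Omitting $A_2$ doubles the leading chiral singularity of the mean square radius and accounts for the 25% excess in the radius found by a dispersive evaluation of $A_1$. For the proper combination this $1/M_\pi$ error is replaced by a parameter-free constant that is 21 times smaller. In the axial sum rule the third-order loop correction vanishes at $\nu=0$. The remaining shift of the mean square radius is linear in $M_\pi$ and is fixed by $g_A$ and the pion–nucleon $\sigma$ term.

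## 1 Introduction

Pasquini, Drechsel, and Tiator (PDT) [1] computed the six invariant amplitudes $A_i(\nu,t,Q^2)$ of pion electroproduction from fixed-$t$ dispersion relations. They used them to test two soft-pion predictions going back to Fubini, Furlan, and Rossetti (FFR) [2] and to Nambu and Shrauner [3]. The amplitudes $A_1^{(+,0)}$ were compared with the Pauli form factors, and $A_6^{(-)}$ with the difference of the axial and Dirac form factors.

For real photons the first sum rule holds below threshold to a few per cent [4]. Its $Q^2$ dependence failed: even at $\nu=\nu_B=0$ the proton radius came out as 1.13 fm instead of 0.88 fm. PDT ascribed this to loop effects at finite pion mass and concluded that the form factor cannot be extracted in this way. The second sum rule was met at threshold, but the integral changed sign between threshold and $\nu=0$.

We show that both sum rules have a controlled form at finite pion mass:

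$$F_2^{V,S}(Q^2)+\Delta_P^{(+,0)}=\frac{8M_N^2}{\pi e g_{\pi N}}\int_{\nu_0}^\infty\frac{d\nu'}{\nu'}\,{\rm Im}\Big[A_1-\frac{Q^2}{2}A_2\Big]^{(+,0)}(\nu',M_\pi^2-Q^2,Q^2),\tag{1}$$

$$G_A^V(Q^2)-F_1^V(Q^2)+\Delta_A=\frac{4M_NQ^2}{\pi e g_{\pi N}}\int_{\nu_0}^\infty\frac{d\nu'}{\nu'}\,{\rm Im}\,A_6^{(-)}(\nu',t,Q^2).\tag{2}$$

The form factors and couplings are the physical ones, with $G_A^V(0)=F_1^V(0)=1$. We calculate $\Delta_P$ and $\Delta_A$ through fourth order in baryon chiral perturbation theory (ChPT), for any ratio $Q/M_\pi$. Both vanish at third order, and their $Q^2$ dependence at fourth order contains no electroproduction counter term. The sum rule without $A_2$ turns out to fail even for massless pions.

The soft-pion theorem for the full current is classical [3,5], and we claim no novelty for the massless limit. Mass corrections were studied with current algebra in Refs. [6,7]. In ChPT they are known for the threshold multipoles at third [8,9] and fourth order [10,11], and they were analyzed for the real-photon sum rule in Ref. [12]. The complete fourth-order amplitude of Hilt et al. [13] must contain our results implicitly, but to our knowledge they have not been extracted from it. Recent lattice work [14] addresses the threshold multipoles. Our strategy is borrowed from pion–nucleon scattering, where the on-shell remainder is suppressed at the Cheng–Dashen point [15].

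Section 2 fixes the kinematics, and Sec. 3 introduces the two relevant combinations of amplitudes. The low-energy theorems are stated and derived in Sec. 4. We compare with the dispersive results in Sec. 5 and summarize in Sec. 6. The loop integrals are evaluated in the appendices.

## 2 Kinematics

We consider $\gamma^*(k)+N(p_i)\to\pi^a(q)+N(p_f)$ in the isospin limit and to first order in $e$. With $P=(p_i+p_f)/2$ and $Q^2=-k^2$,

$$\begin{aligned}&\nu=\frac{k\cdot P}{M_N},\qquad \nu_B=-\frac{k\cdot q}{2M_N},\qquad t=q^2-Q^2-2k\cdot q,\\ &z\equiv s-M_N^2=k\cdot q+2k\cdot P,\qquad u-M_N^2=k\cdot q-2k\cdot P.\end{aligned}\tag{3}$$

The cut starts at $\nu_0=M_\pi+M_\pi^2/(2M_N)+\nu_B$. We call $\nu=\nu_B=0$, $q^2=M_\pi^2$ the Cheng–Dashen (CD) point.

The integration path lies entirely in the physical region for $t=t_{\rm thr}=-M_N(M_\pi^2+Q^2)/(M_N+M_\pi)$. On this line

$$k\cdot q=\frac{M_\pi[M_\pi(2M_N+M_\pi)-Q^2]}{2(M_N+M_\pi)}.\tag{4}$$

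Let $\Lambda^2=M_\pi^2+x(1-x)Q^2$, $\langle f\rangle=\int_0^1dx\,f$, and $\xi=Q/(2M_\pi)$. We shall need the functions

$$\begin{aligned}H&=\langle\Lambda\rangle-M_\pi=\frac{M_\pi}{2}\Big[\frac{1+\xi^2}{\xi}\arctan\xi-1\Big]=\frac{Q^2}{12M_\pi}+\dots,\\ K&=M_\pi-\Big\langle\frac{M_\pi^2}{\Lambda}\Big\rangle=M_\pi\Big[1-\frac{\arctan\xi}{\xi}\Big]=\frac{Q^2}{12M_\pi}+\dots,\\ L&=\Big\langle\ln\frac{\Lambda^2}{M_\pi^2}\Big\rangle=\frac{2\sqrt{1+\xi^2}}{\xi}\,{\rm arsinh}\,\xi-2=\frac{Q^2}{6M_\pi^2}+\dots\end{aligned}\tag{5}$$

## 3 Invariant Amplitudes

We follow the conventions of Ref. [1]. The transition operator is $T=\sum_iA_iM_i$, with isospin decomposition $A_i^a=A_i^{(+)}\delta^{a3}+A_i^{(0)}\tau^a+A_i^{(-)}i\epsilon^{a3b}\tau^b$. For $\varepsilon\cdot k=0$, Dennery's covariants [16] are

$$\begin{aligned}M_1&=i\gamma_5\not k\not\varepsilon,&M_2&=-i\gamma_5[(t-M_\pi^2)P\cdot\varepsilon+2k\cdot P\,q\cdot\varepsilon],\\ M_3&=i\gamma_5(\not k\,q\cdot\varepsilon-\not\varepsilon\,k\cdot q),&M_4&=2i\gamma_5(\not k\,P\cdot\varepsilon-\not\varepsilon\,k\cdot P)-2M_NM_1,\\ M_5&=i\gamma_5Q^2q\cdot\varepsilon,&M_6&=-i\gamma_5Q^2\not\varepsilon.\end{aligned}\tag{6}$$

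The amplitudes $A_{1,2,4}^{(+,0)}$ and $A_{3,5,6}^{(-)}$ are even in $\nu$, and the others are odd. The argument in Ref. [1] assumes that only $M_1$ and $M_6$ survive for $q\to0$. However, $M_2\to i\gamma_5Q^2P\cdot\varepsilon$, which vanishes only for real photons.

Any single graph, gauge invariant or not, can be reduced by the Dirac equation to Ball's form [17],

$$T=i\gamma_5\big[b_1\not k\not\varepsilon+2b_2P\cdot\varepsilon+b_3\,q\cdot\varepsilon+b_4\not\varepsilon+\not k\,(2b_5P\cdot\varepsilon+b_6\,q\cdot\varepsilon)\big].\tag{7}$$

The $b_j$ have no kinematical singularities. For the full amplitude,

$$\begin{aligned}b_1&=A_1-2M_NA_4,&b_2&=-\tfrac12(t-M_\pi^2)A_2,&b_3&=Q^2A_5-2k\cdot P\,A_2,\\ b_4&=-k\cdot q\,A_3-2k\cdot P\,A_4-Q^2A_6,&b_5&=A_4,&b_6&=A_3.\end{aligned}\tag{8}$$

We define two linear projections, which can be applied graph by graph:

$$\begin{aligned}\Phi&=b_1-b_2+2M_Nb_5=A_1+\tfrac12(t-M_\pi^2)A_2,\\ \Psi&=-b_4-2k\cdot P\,b_5-k\cdot q\,b_6=Q^2A_6.\end{aligned}\tag{9}$$

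At $\nu_B=0$, $\Phi$ is the combination in Eq. (1).

The basic property of these projections follows from a short calculation. Let $p_s=p_i+k$ and

$$\Gamma=a_1\not\varepsilon+a_2\not k\not\varepsilon+2p_i\cdot\varepsilon\,(a_3+a_4\not k).\tag{10}$$

Acting on $u(p_i)$,

$$(\not p_s+M_N)\Gamma=za_2\not\varepsilon+(a_1+2M_Na_2)\not k\not\varepsilon+2p_i\cdot\varepsilon\,[a_1+2M_Na_3+za_4+(a_3-a_2)\not k].\tag{11}$$

Since $2p_i\cdot\varepsilon=2P\cdot\varepsilon+q\cdot\varepsilon$, Eq. (9) gives

$$\Phi\big[i\gamma_5(\not p_s+M_N)\Gamma\big]=-za_4,\qquad\Psi\big[i\gamma_5(\not p_s+M_N)\Gamma\big]=-za_3.\tag{12}$$

By Eq. (12) and crossing, neither projection has a nucleon pole. Neither has a pion pole, because $t$-channel pion exchange is proportional to $\gamma_5\,q\cdot\varepsilon$ and feeds only $b_3$.

For the power counting we use the nucleon Breit frame at $\nu=0$, where $k_0=q_0=0$. Take $\varepsilon=(\varepsilon_0,\mathbf e)$ and $\bar uu=1$. Keeping the leading term of each covariant in $1/M_N$, we find

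$$\begin{aligned}T\simeq{}&i\varepsilon_0(\Phi\,\boldsymbol\sigma\cdot\mathbf k+b_2\,\boldsymbol\sigma\cdot\mathbf q)-i\Psi\,\boldsymbol\sigma\cdot\mathbf e+A_4\,\mathbf e\cdot(\mathbf k\times\mathbf q)\\&+iA_3(\boldsymbol\sigma\cdot\mathbf e\;\mathbf k\cdot\mathbf q-\boldsymbol\sigma\cdot\mathbf k\;\mathbf q\cdot\mathbf e)+\frac{iQ^2A_5}{2M_N}\,\mathbf q\cdot\mathbf e\;\boldsymbol\sigma\cdot(\mathbf k-\mathbf q).\end{aligned}\tag{13}$$

The *degree* of a term is its total power of $M_\pi$, $k$, and $q$. We write $O(p^d)$ for terms of degree at least $d$, and ignore logarithms in all order estimates. Graphs of $n$-th chiral order have degree $n-1$ in $T$. By Eq. (13) they have degree $n-2$ in $\Phi$ and $b_2$, and degree $n-1$ in $\Psi$.

## 4 Low Energy Theorems and Sum Rules

### 4.1 The theorems

We define the discrepancies for on-shell pions by

$$\Phi^{(+,0)}\big|_{\nu=\nu_B=0}=\frac{eg_{\pi N}}{4M_N^2}\big[F_2^{V,S}(Q^2)+\Delta_P^{(+,0)}\big],\tag{14}$$

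$$\Psi^{(-)}\big|_{\nu=0}=\frac{eg_{\pi N}}{2M_N}\big[G_A^V(Q^2)-F_1^V(Q^2)+\Delta_A\big].\tag{15}$$

These become Eqs. (1) and (2) if the amplitudes obey unsubtracted dispersion relations, as assumed in Ref. [1]. The following statements do not depend on that assumption. They hold in SU(2) baryon ChPT for $M_\pi,Q=O(p)$ and $k\cdot q=O(p^2)$.

**(I)** The discrepancies of the Pauli sum rule are

$$\begin{aligned}\Delta_P^{(0)}&=C^{(0)}M_\pi^2+O(p^3),\\ \Delta_P^{(+)}&=C^{(+)}M_\pi^2-\frac{g_A^2M_\pi^2}{8\pi^2F_\pi^2}\Big[\ln\frac{M_\pi^2}{M_N^2}+L\Big]+O(p^3),\end{aligned}\tag{16}$$

where the constants $C^{(+,0)}$ depend neither on $M_\pi$ nor on $Q^2$.

**(II)** The discrepancy of the axial sum rule is

$$\Delta_A=-\frac{c_1M_\pi^2}{\pi F_\pi^2}\,H+\frac{k\cdot q}{16\pi F_\pi^2M_N}\Big[(1+2g_A^2)H+\frac{g_A^2}{2}K\Big]+O(p^4).\tag{17}$$

To this accuracy $-4c_1M_\pi^2$ is the pion–nucleon $\sigma$ term. The constants $c_2$, $c_3$, and $c_4$ drop out.

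**(III)** The dispersive (non-pole) part of $A_1^{(+)}$ at the CD point is

$$A_{1,\rm disp}^{(+)}=\frac{eg_{\pi N}}{4M_N^2}\Big[F_2^V(Q^2)-\frac{g_A^2M_N}{4\pi F_\pi^2}\,H+O(p^2)\Big].\tag{18}$$

For $M_\pi\to0$ the extra term tends to $-g_A^2M_NQ/(32F_\pi^2)$. It is therefore not an effect of explicit symmetry breaking.

### 4.2 The Ward identity

We use the Lagrangian of Refs. [18,19] and infrared regularization [20]. Other covariant schemes differ by analytic terms, which have the form of tree graphs.

The starting point is the Adler–Gilman relation [5,21], $D^\mu J^a_{5\mu}=\hat mJ_5^a$. It connects the axial current with the pseudoscalar density, and its covariant derivative contains the photon field. We take its nucleon matrix element to first order in that field.

Consider the graphs in which the source turns into a single pion of momentum $q$. They contribute $F_\pi q^2T/(M_\pi^2-q^2)$ on the left and $F_\pi M_\pi^2T/(M_\pi^2-q^2)$ on the right. Here we use that, with the mesonic Lagrangian of Ref. [18], the one-loop source–pion couplings do not depend on $q^2$ and the pion self-energy is linear in $q^2$. The difference of the two contributions is $F_\pi T$, so that

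$$T=T_A+T_P+T_C.\tag{19}$$

The term $T_A=q_\rho X^\rho$ contains the remaining graphs of the axial current. The term $T_P$ contains those of the pseudoscalar density and carries an explicit factor $M_\pi^2$. The photon field in $D^\mu$ gives the Kroll–Ruderman term with the full axial form factor:

$$\Phi[T_C]=0,\qquad\Psi^{(-)}[T_C]=\frac{eg_A}{2F_\pi}G_A^V(-t).\tag{20}$$

We first evaluate $T_A$ at $q^2=k\cdot q=\nu=0$, keeping the physical pion mass in all propagators. Following Adler and Dothan [22], we write $X^\rho$ as the nucleon Born terms with on-shell form factors plus a rest $R^\rho$. Apart from $t$-channel pion exchange, the scalar coefficients of $R^\rho$ are regular at this point.

Every term of $q_\rho R^\rho$ contains one of the factors $q^2$, $k\cdot q$, $P\cdot q$, $q\cdot\varepsilon$, or $\not q$. The first three vanish. The fourth feeds only $b_3$ and $b_6$, which drop out of Eq. (9) at $k\cdot q=0$. The factor $\not q$ can be anticommuted to the left, where

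$$\bar u(p_f)\not q\gamma_5=-\bar u(p_f)\gamma_5(\not p_s+M_N).$$

It then gives no contribution, by Eq. (12) with $z=0$. Thus $R^\rho$ drops out of $\Phi$ and $\Psi$. It does not drop out of $A_1$, since Eq. (11) gives $b_1+2M_Nb_5=a_1+2M_Na_3$.

Next consider an $s$-channel graph with a photon vertex $\Gamma$ of the form (10), followed by pseudovector pion emission. It reads

$$T=-\frac{g_A}{2F_\pi}\tau^a\,i\gamma_5\Big[1+\frac{2M_N}{z}(\not p_s+M_N)\Big]\Gamma,$$

and its projections are

$$\Phi=\frac{g_A}{2F_\pi}\tau^a(a_3-a_2),\qquad\Psi=\frac{g_A}{2F_\pi}\tau^a(a_1+2M_Na_3+za_4).\tag{21}$$

The Born term has $a_1=-e(F_1^S+\tau^3F_1^V)/2$, $a_2=-e(F_2^S+\tau^3F_2^V)/(4M_N)$, and $a_3=a_4=0$. The crossed graph doubles the crossing-even amplitudes. At $q^2=k\cdot q=\nu=0$ we therefore obtain, for any $Q^2$,

$$\Phi^{(+,0)}[T_A+T_C]=\frac{eg_A}{4M_NF_\pi}F_2^{V,S},\qquad\Psi^{(-)}[T_A+T_C]=\frac{eg_A}{2F_\pi}(G_A^V-F_1^V).\tag{22}$$

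The Goldberger–Treiman discrepancy starts with $M_\pi^2$ and has no logarithm at that order [18]. Replacing $g_A/F_\pi$ by $g_{\pi N}/M_N$ thus changes only $C^{(+,0)}$ and the error terms.

### 4.3 The remainder

The discrepancies consist of $T_P$ and of the change of $T_A+T_C$ as $q^2$ and $k\cdot q$ move from zero to their actual values. For $\Phi$ we need this remainder through degree 2. For $\Psi$ we need it through degree 3, but only its $Q^2$-dependent part. The rest is fixed by $\Delta_A=0$ at $Q^2=0$, which holds for every $k\cdot q$ because $A_6$ is regular.

Through fourth order there are only tree and one-loop graphs, and the anomaly does not yet contribute. The graphs fall into three classes.

**Source at a mesonic vertex.** Such a vertex has an odd number of pion lines, and at most two of them belong to the loop. After the graphs reducible in the $q$ channel have been removed, these graphs are attached to the nucleon by a single $t$-channel pion. They feed only $b_3$.

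**Trees, and loops with one pion propagator.** The projections of the trees are polynomials in $M_\pi^2$, $Q^2$, $q^2$, and $k\cdot q$, because the nucleon poles cancel.

The loops are tadpoles, or they arise by attaching the two sources to the nucleon self-energy, whose integral has degree 3. Each source lowers the degree of the integral by at most one. It adds a nucleon propagator inside the loop, or replaces a derivative on the pion, or sits outside the loop and requires one derivative in $s$ or $u$ to extract the finite part at the nucleon pole.

At $\nu=0$ each nucleon denominator is $l^2+2l\cdot p'+(p'^2-M_N^2)$, where the bracket is $0$ or $k\cdot q$. Each loop is therefore a sum of terms $M_\pi^j$, with $j\ge1$, times power series in $Q^2$, $q^2$, $k\cdot q$, and $k\cdot q/(M_NM_\pi)$.

It follows that every $Q^2$-dependent remainder in this class has degree at least 4. This includes the change of $G_A^V(-t)$ in Eq. (20). At $k\cdot q=0$ the loop remainders have degree at least 3. Only the tree terms $C^{(+,0)}M_\pi^2$ are left.

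**Loops in which the photon converts into two pions.** These do not contribute to the isospin $(0)$ amplitude, which proves the first line of Eq. (16). The external pion can be emitted in four ways:

- (a) from the nucleon line outside the loop;
- (b) at the end of one pion line, through the first-order Lagrangian;
- (c) from the nucleon inside the loop, which gives a box graph;
- (d) as in (b), but through $c_1,\dots,c_4$.

A vertex joining both pions and the source has no derivative on the pions, and its loop vanishes for $\varepsilon\cdot k=0$.

The projections of (a) and (b) depend only on $Q^2$ and on $s$ or $u$. At the CD point $s=u=M_N^2$ for every $q^2$, so these graphs leave no remainder there. This is why the rescattering corrections known from threshold are absent. For $k\cdot q\neq0$ they give the second term of Eq. (17), as shown in Appendix A.

The box graph is pure isospin $(+)$ and gives the logarithms in Eq. (16), see Appendix B. Among the graphs (d) only the one with $c_1$ survives, and it gives the first term of Eq. (17), see Appendix C. This establishes (I) and (II).

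Finally, $A_1=\Phi+b_2$. Statement (III) follows from (I) and the leading loop contribution to $b_2$, which is derived in Appendix D.

## 5 Results and Discussion

We use $g_A=1.27$ and the values of Ref. [1]: $g_{\pi N}=13.4$, $M_N=0.938$ GeV, $M_\pi=0.140$ GeV, $F_\pi=0.0924$ GeV, and $\kappa_p=1.793$. The numbers below come from the closed formulas or from the cited papers. We have not re-evaluated the dispersion integrals.

### 5.1 The sum rule for the Pauli form factor

For $p\pi^0$ production, the slopes at $Q^2=0$ along the line of CD points are

$$-\frac{12M_N^2}{eg_{\pi N}}\frac{dA_{1,\rm disp}}{dQ^2}=\kappa_p\langle r^2\rangle_2^p+\frac{g_A^2M_N}{16\pi F_\pi^2M_\pi}+O(M_\pi^0),\tag{23}$$

$$-\frac{12M_N^2}{eg_{\pi N}}\frac{d\Phi}{dQ^2}=\kappa_p\langle r^2\rangle_2^p+\frac{g_A^2}{16\pi^2F_\pi^2}+O(M_\pi).\tag{24}$$

The extra term in Eq. (23) equals the leading chiral singularity of $\kappa_p\langle r^2\rangle_2^p$ itself, so $A_1$ counts this singularity twice. It adds 0.55 fm² to the mean square radius and turns $r_2^p=0.879$ fm into 1.15 fm. PDT found 1.13 fm in these kinematics. The agreement is closer than a leading-order formula warrants, but the missing $A_2$ term clearly has the sign and size needed to explain their excess.

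The correction in Eq. (24) is smaller by the factor $\pi M_N/M_\pi=21$. It amounts to 0.026 fm², or 1.7% of the radius. The table gives the two proton discrepancies, Eqs. (18) and (16), relative to their values at $Q^2=0$ and in the normalization of $F_2^p$.

| $Q^2$ (GeV²) | $A_1$ alone | $A_1-Q^2A_2/2$ |
|---|---|---|
| 0.02 | −0.080 | −0.004 |
| 0.05 | −0.189 | −0.008 |
| 0.10 | −0.348 | −0.014 |

The constants in Eq. (16) are fixed by real photons. For the proton, Ref. [4] found a discrepancy of $-0.08$, or $-0.04$ with vector mesons. Multiplied by a typical form factor, such a term would change the slope by a few per cent. Higher orders may therefore compete with the small correction in Eq. (24).

The vector-meson terms of Ref. [1] give an independent check. Up to a common factor they are $A_1=t$ and $A_2=-(t-M_\pi^2-Q^2)/(t-M_\pi^2)$. At the CD point this gives $A_1=M_\pi^2-Q^2$ but $\Phi=M_\pi^2$, as the Ward identity requires.

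In this example $A_2=2$ for $Q^2\to0$ along $\nu_B=0$, whereas $A_2=1$ for real photons. The $A_2$ term in Eq. (1) therefore cannot be taken from photoproduction. It needs the longitudinal multipoles, see Appendix E.

### 5.2 The sum rule for the axial form factor

At $Q^2=0$ and $\nu=0$, Eq. (17) gives

$$\frac{12M_N}{eg_{\pi N}}A_6^{(-)}=\langle r^2\rangle_1^V-\langle r^2\rangle_A^V+\frac{M_\pi}{2\pi F_\pi^2}\Big[-c_1+\frac{2+5g_A^2}{32M_N}\frac{k\cdot q}{M_\pi^2}\Big]+O(M_\pi^2).\tag{25}$$

The correction vanishes in the chiral limit. At threshold it does not: the shift is 0.046 fm² for the slope of $E_{0+}^{(-)}$ [8], and the S-wave loops shift the left-hand side of Eq. (25) by $3(\pi^2-4)/(32\pi^2F_\pi^2)=0.25$ fm².

For $c_1$ between $-0.74$ and $-1.11$ GeV⁻¹ [23], the correction in Eq. (25) is 0.08 to 0.11 fm² at the CD point. It is larger by 0.03 fm² at $t=t_{\rm thr}$. Although one order higher in $M_\pi$, it is thus not numerically smaller than the shift for $E_{0+}^{(-)}$ at the physical pion mass.

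With the soft-pion value $1.31\pm0.27$ GeV⁻³ of Ref. [1], we obtain central values $A_6^{(-)}(0,t_{\rm thr},0)=2.3$ to $2.7$ GeV⁻³. The MAID05 integral of PDT gave $-0.38$ GeV⁻³. The mass corrections through fourth order have the wrong sign to explain this value. The difference must come from the multipole input, the high-energy part of the integral or a subtraction, or large higher orders. PDT already noted strong cancellations in this integral and a sizeable change of $L_{0+}^{(-)}$ between MAID05 and MAID07.

## 6 Summary and Discussion

We have derived the finite-mass form of both FFR sum rules through fourth order in ChPT. For virtual photons, chiral symmetry constrains the pole-free amplitudes $A_1+(t-M_\pi^2)A_2/2$ and $A_6$. At the CD point their leading loops are absorbed completely by the physical form factors. The next corrections are given by Eqs. (16) and (17). With them, the sum rules determine the mean square Pauli radius up to $O(M_\pi)$ and the mean square axial radius up to $O(M_\pi^2)$, apart from logarithms.

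The large Pauli radius of Ref. [1] is therefore not an obstacle to the sum rule. It is explained by a term that must be included even for massless pions.

The explicit corrections are limited to $Q$ of the order of the pion mass, and the $\Delta(1232)$ enters them only through low-energy constants. The natural next step is to evaluate Eqs. (1) and (2) with current multipole analyses, which would test the longitudinal multipoles against measured form factors.

## Appendix A – Graphs (a) and (b)

The source vertices of $T_A+T_P$ follow from a local axial rotation $U\to e^{i\tau\cdot\phi/2F_\pi}Ue^{i\tau\cdot\phi/2F_\pi}$, where $\phi\propto e^{iq\cdot x}$ represents the emitted pion. With the photon field $\mathcal A_\mu$, the terms we need explicitly are

$$\begin{aligned}\mathcal L={}&-e\,\epsilon^{3bc}\mathcal A_\mu\pi^b\partial^\mu\pi^c-\frac{g_A}{2F_\pi}\bar N\gamma^\mu\gamma_5\tau^bN\,\partial_\mu(\pi^b+\phi^b)\\&-\frac{\epsilon^{bcd}}{4F_\pi^2}\bar N\gamma^\mu\tau^dN\,\pi^b\partial_\mu(\pi^c+2\phi^c)+\frac{\bar NN}{F_\pi^2}\big(2c_3\,\partial_\mu\pi^b\partial^\mu\phi^b-4c_1M_\pi^2\pi^b\phi^b\big).\end{aligned}\tag{A1}$$

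Let the nucleon first absorb pion $b$ with momentum $l$ and then pion $c$ with momentum $l'=k-l$. We write

$$D=l^2-M_\pi^2,\quad D'=l'^2-M_\pi^2,\quad N=l^2+2p_i\cdot l,\quad N'=l'^2-2p_f\cdot l',\quad\int_l=\frac1i\int\frac{d^dl}{(2\pi)^d}.$$

A graph is then $T=2ie\,\epsilon^{3bc}\int_l\varepsilon\cdot l\;t^{bc}/(DD')$. Here $t^{bc}$ is the product of the vertices from $\mathcal L$, with a factor $-1/(\not p-M_N)$ for each nucleon propagator. The basic integral, acting on $u(p_i)$, is

$$\mathcal C=\int_l\frac{\varepsilon\cdot l\not l}{NDD'}=C_{00}\not\varepsilon+p_i\cdot\varepsilon\,(M_NC_{pp}+C_{pk}\not k).\tag{A2}$$

Let $C_p$ be the coefficient of $p_i^\mu$ in $\int_ll^\mu/(NDD')$. With Feynman parameters $x_1+x_2+y=1$,

$$\{C_p,C_{pk},C_{pp}\}=\frac1{16\pi^2}\int dx_2\,dy\,\frac{\{y,\;x_2y,\;-y^2\}}{\mathcal M_0^2-x_2yz},\qquad\mathcal M_0^2=y^2M_N^2+(1-y)M_\pi^2+x_1x_2Q^2.\tag{A3}$$

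The leading infrared part follows by setting $y=\lambda/M_N$ and $x_2=x$. The denominator becomes $\lambda^2+\Lambda^2-x\lambda z/M_N$. At $z=0$ this gives

$$C_{pp}=\frac{\langle\Lambda\rangle}{32\pi M_N^3},\qquad\frac{\partial}{\partial z}(M_\pi^2C_p+Q^2C_{pk})=\frac{1}{64\pi M_N^3}\Big\langle\frac{x(M_\pi^2+xQ^2)}{\Lambda}\Big\rangle.\tag{A4}$$

We use the identity

$$(\not p_i+\not l-M_N)^{-1}\not l\gamma_5\,u(p_i)=\gamma_5(1-2M_N\not l/N)\,u(p_i).$$

The photon vertex in (a) and the graph (b) then become

$$\Gamma=-\frac{2eg_A^2M_N}{F_\pi^2}\tau^3(\not p_s+M_N)\,\mathcal C,\qquad T_b=-\frac{eg_AM_N}{F_\pi^3}\big(2\delta^{a3}+i\epsilon^{a3b}\tau^b\big)\,i\gamma_5(\not p_s+M_N)\,\mathcal C.\tag{A5}$$

We have omitted two-pion bubbles in $\Gamma$. They give $s$-independent $a_1$ and $a_2$ and hence no remainder.

Equations (11), (12), and (21) show that the projections depend only on $s$ and $Q^2$. The contribution to $\Psi^{(-)}$ is $\psi(s)+\psi(u)$, where

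$$\psi(s)=\frac{eg_AM_N^2}{F_\pi^3}\Big[-g_A^2(2C_{00}+2M_N^2C_{pp}+zC_{pk})+\frac{1-g_A^2}{2}\,zC_{pp}\Big].\tag{A6}$$

Contracting the tensor integral with $2p_i$ and using $2p_i\cdot l=N-D-M_\pi^2$ gives

$$2C_{00}+2M_N^2C_{pp}+zC_{pk}=-M_\pi^2C_p-Q^2C_{pk}+(\text{independent of }Q^2).$$

At $\nu=0$ we have $s=u$ and $z=k\cdot q$. Each further power of $z$ raises the degree by one. Up to $Q^2$-independent terms, Eq. (A4) therefore yields

$$\Delta_A^{(a,b)}=\frac{4F_\pi}{eg_A}[\psi(s)-\psi(M_N^2)]=\frac{k\cdot q}{16\pi F_\pi^2M_N}\Big\langle g_A^2\frac{x(M_\pi^2+xQ^2)}{\Lambda}+(1-g_A^2)\Lambda\Big\rangle+O(p^4).\tag{A7}$$

The symmetry $x\leftrightarrow1-x$ and Eq. (5) give $\langle x(M_\pi^2+xQ^2)/\Lambda\rangle=M_\pi/2+3H+K/2$. Subtracting the value at $Q^2=0$ leads to the second term of Eq. (17).

As a check, evaluate the term of Eq. (A6) linear in $g_A$ at threshold, where $s-M_N^2\simeq M_N^2-u\simeq2M_NM_\pi$. Its contribution to $A_6^{(-)}$ at $Q^2=0$, in units of $eg_A/(2F_\pi)$, is

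$$\frac{1}{8\pi^2F_\pi^2}\int_0^1dx\,x(1-x)\Big[\frac{x}{1-x^2}+\frac{\arcsin x}{(1-x^2)^{3/2}}\Big]=\frac{\pi^2-4}{64\pi^2F_\pi^2}.$$

This agrees with $4\pi(E_{0+}-L_{0+})/M_\pi^2$ computed from the known loop function $\Xi_4(0)=(4-\pi^2)/8$ [1,9].

## Appendix B – The box graph

Each pseudovector vertex equals $ig\gamma_5\tau^b$, with $g=g_AM_N/F_\pi$, plus terms that cancel an adjacent nucleon propagator. A term with a cancelled propagator depends only on $Q^2$ and on $s$ or $u$, so it leaves no remainder at the CD point. With $\epsilon^{3bc}\tau^c\tau^a\tau^b=2i\delta^{a3}$, the rest is

$$T_{\rm box}^{(+)}=4eg^3\,i\gamma_5\int_l\frac{\varepsilon\cdot l\,(\not k\not l-M_\pi^2-D)}{NN'DD'}.\tag{B1}$$

The term with $D$ in the numerator is a one-pion loop of degree 1, whose $q^2$ dependence has degree 3.

For the other terms we use Feynman parameters $x_1,x_2,y_1,y_2$ for $D,D',N,N'$. Let $y=y_1+y_2$, and let $dX$ be the measure on the simplex. At $s=u=M_N^2$ the shift of the loop momentum and the mass function are

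$$r=x_2k-y_1p_i-y_2(p_f-k),\qquad\mathcal M^2=\mathcal M_0^2-y_1y_2q^2.$$

Between the spinors, $\gamma_5\not k\not r=-\gamma_5(x_2Q^2+yM_N\not k)$. Also $\varepsilon\cdot r=-yP\cdot\varepsilon$ up to a multiple of $q\cdot\varepsilon$. Equation (9) then gives

$$\Phi_{\rm box}=\frac{eg^3}{8\pi^2}\int dX\Big[-\frac1{\mathcal M^2}+\frac{2y^2M_N^2-y(M_\pi^2+x_2Q^2)}{\mathcal M^4}\Big].\tag{B2}$$

We differentiate with respect to $q^2$, use $\int_0^ydy_1\,y_1y_2=y^3/6$, and set $y=\lambda/M_N$. To leading order,

$$\begin{aligned}\frac{\partial\Phi_{\rm box}}{\partial q^2}&=\frac{eg^3}{48\pi^2M_N^4}\Big\langle\int d\lambda\Big[\frac{4\lambda^5}{(\lambda^2+\Lambda^2)^3}-\frac{\lambda^3}{(\lambda^2+\Lambda^2)^2}\Big]\Big\rangle\\&=-\frac{eg^3}{32\pi^2M_N^4}\Big\langle\ln\frac{\Lambda^2}{M_N^2}\Big\rangle+{\rm const}.\end{aligned}\tag{B3}$$

The constant is absorbed in $C^{(+)}$, and higher powers of $q^2$ have degree at least 4. Multiplying by $4M_N^2M_\pi^2/(eg)$ gives Eq. (16).

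Equation (B2) also permits a direct check of Eq. (22), without the Ward identity. In the theory with pseudoscalar coupling $g$, the two-pion vertex is $\Gamma=-4eg^2\tau^3\mathcal C$, which gives $F_2^V=-8g^2M_N^2C_{pp}$. By Eq. (12), the two reducible graphs add $-4eg^3C_{pk}$ to $\Phi^{(+)}$. At $q^2=0$ the sum of the two-pion graphs therefore obeys

$$\Phi^{(+)}-\frac{eg}{4M_N^2}F_2^V=-\frac{eg^3}{8\pi^2}\int dx_2\,dy\,\Big(\partial_y-\tfrac12\partial_{x_1}-\tfrac12\partial_{x_2}\Big)\frac{y^2}{\mathcal M_0^2}.$$

The integrand is a total derivative along the simplex, and the boundary terms do not depend on $Q^2$. The two-pion cut of $\Phi^{(+)}$ thus coincides with that of the Pauli form factor to all orders in $1/M_N$.

## Appendix C – Graphs (d)

The $c_1$ and $c_3$ vertices contribute only to isospin $(-)$:

$$T^{(-)}=\frac{eg_A}{F_\pi^3}\,i\gamma_5\int_l\frac{\varepsilon\cdot l\,(2c_3\,q\cdot l'-4c_1M_\pi^2)}{DD'}\Big(\frac{2M_N\not l}{N}-1\Big)+\text{crossed}.\tag{C1}$$

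The term $-1$ feeds only $b_3$. These graphs are already of fourth order, so we may replace $N/(2M_N)$ by $v\cdot l$, with $v=p_i/M_N$. At $\nu=0$, both $v\cdot k$ and $v\cdot q$ have degree 2. With $l=xk+\ell$,

$$\int_\ell\frac{\ell^\mu\ell^\rho}{(v\cdot\ell+i0)(\ell^2-\Lambda^2)^2}=\frac{\Lambda}{16\pi}(v^\mu v^\rho-g^{\mu\rho}).\tag{C2}$$

The odd tensor integrals also contain $v$. Terms with $v$ reach $\Psi$ only through $v\cdot q$ or $k\cdot q/M_N$ and have degree 4. We therefore keep only $g^{\mu\rho}$.

For $c_1$, each of the two graphs gives $b_4=eg_Ac_1M_\pi^2\langle\Lambda\rangle/(4\pi F_\pi^3)$. Hence $\Delta_A=-c_1M_\pi^2\langle\Lambda\rangle/(\pi F_\pi^2)$ up to a constant, which is the first term of Eq. (17).

For $c_3$, the integrand is proportional to $\Lambda[(1-x)\,k\cdot q\not\varepsilon-x\,q\cdot\varepsilon\not k]$. This gives $\Psi\propto k\cdot q\,\langle(1-2x)\Lambda\rangle=0$.

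The $c_2$ vertex contains the product of $q$ with a nucleon momentum. It is therefore suppressed by one further order at $\nu=0$.

The $c_4$ vertex is proportional to $\not q\not l'-q\cdot l'$ and contributes to both $(+)$ and $(-)$.

- Its first part has the form of Eq. (12), with $a_3$ of degree 2. It gives $\Phi=0$ at $z=0$, and $\Psi=-za_3$ has degree 4.
- Its second part has the Dirac structure of the $c_3$ graph and drops out of $\Psi$. In $\Phi$ it depends on $q^2$ only through $v\cdot q=q^2/(2M_N)$, which raises the degree from 2 to 3.

## Appendix D – The amplitude $A_2$ at the CD point

We need $b_2^{(+)}$ through degree 1. By Eq. (13) it is the coefficient of $i\boldsymbol\sigma\cdot\mathbf q$ for $\varepsilon=(1,\mathbf 0)$, and at third order we may use static nucleons. The nucleon pole terms do not contribute to this structure at that order. We keep $k_0=q_0=\omega$ and let $\omega\to0$ with $\mathbf q\perp\mathbf k$.

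As in Sec. 4.3, only the two-pion graphs can depend on $Q^2$ at this degree. Graph (b) vanishes with $\omega$, and the two orderings of the bubble cancel. In the graphs of order $g_A^3$ the pion is emitted last, in the middle, or first. Their isospin $(+)$ factors are $-2i$, $2i$, and $-2i$, and their propagators are

$$\frac1{\omega l_0},\qquad\frac1{l_0(l_0-\omega)},\qquad-\frac1{\omega(l_0-\omega)}.$$

The first and third add up to minus the second. Terms with $\mathbf l\times\mathbf l'$ integrate to zero. With Eq. (C2) we find

$$T^{(+)}=\frac{ieg_A^3}{2F_\pi^3}\int_l\frac{\mathbf l\cdot\mathbf l'\,\boldsymbol\sigma\cdot\mathbf q+\boldsymbol\sigma\cdot\mathbf l'\,\boldsymbol\sigma\cdot\mathbf q\,\boldsymbol\sigma\cdot\mathbf l}{(l_0+i0)DD'}=-\frac{ieg_A^3\langle\Lambda\rangle}{16\pi F_\pi^3}\,\boldsymbol\sigma\cdot\mathbf q.\tag{D1}$$

For real photons the dispersive part of $A_2$ is regular at $t=M_\pi^2$, so the dispersive part of $b_2$ vanishes there. This fixes the constant:

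$$b_{2,\rm disp}^{(+)}=\frac{Q^2}{2}A_{2,\rm disp}^{(+)}=-\frac{eg_A^3}{16\pi F_\pi^3}H+O(p^2).\tag{D2}$$

Equation (18) follows. The same loop is known in multipole form. Equation (D2) equals the limit $\omega\to0$ of $4\pi QP_5^{\rm loop}/(\omega|\mathbf q|)$, with $P_5^{\rm loop}$ from Eq. (23) of Ref. [11].

## Appendix E – The amplitude $\Phi$ in terms of CGLN amplitudes

The integrand of Eq. (1) follows from Appendix A of Ref. [1]. We use center-of-mass variables, with $W=\sqrt s$ and nucleon energies $E_{i,f}$, and define

$$Z_{mn}=\frac{W+M_N}{E_i-M_N}\mathcal F_m-\frac{(W-M_N)(E_f+M_N)}{|\mathbf k||\mathbf q|}\mathcal F_n.$$

On the line $\nu_B=0$,

$$\Phi=\frac{2\pi}{W\sqrt{(E_i+M_N)(E_f+M_N)}}\bigg\{(W^2-M_N^2)\Big[\frac{\mathcal F_1}{E_i-M_N}-\frac{E_f+M_N}{|\mathbf k||\mathbf q|}\mathcal F_2\Big]-\frac{q_0Q^2}{|\mathbf k||\mathbf q|}Z_{34}+\frac{Q^2}{k_0}Z_{56}\bigg\}.$$

The CGLN amplitudes $\mathcal F_i$ are evaluated at $\cos\theta=k_0q_0/(|\mathbf k||\mathbf q|)$.
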